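\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A Near-Optimal Solver for Forward-Peaked Transport]
{A Near-Optimal Sweep-Based Solver for Linear Boltzmann Transport with
Arbitrarily Forward-Peaked Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a randomised iteration for discrete ordinates approximations of the
linear Boltzmann and Boltzmann--Fokker--Planck equations in two and three space
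dimensions. We prove that its convergence is uniform as the scattering becomes
forward-peaked. Each step sweeps one direction and spreads the correction over
the sphere using the Green's function of the collision operator. With $N$
ordinates, $O(N(\chi+\log N))$ steps halve the error in mean square, where
$\chi-1$ is the largest ratio of the transport cross section to the absorption
cross section. The constant is independent of the scattering law, the domain, the
polytopic spatial mesh, the spatial polynomial degrees and the contrast between
materials. For Henyey--Greenstein scattering the logarithm is absent. A
multilevel implementation also covers non-absorbing media, and solves the
discrete Fokker--Planck problem in a number of operations which is linear in the
number of unknowns, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Electrons and protons in matter, and light in tissue, undergo very many
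collisions, most of which barely change their direction. The resulting transport
problems, with \emph{forward-peaked} scattering, are central to radiotherapy dose
calculation and optical imaging. After discretisation with $N$ ordinates they are
usually solved by means of \emph{sweeps}. Here a sweep means the solution of one
spatial advection--reaction problem in one fixed direction. Finding a sweep-based
iteration which stays fast under forward-peaked scattering, in more than one space
dimension, is a long-standing problem; see \cite{AL} for background. We begin by
recalling the main approaches.

Source iteration lags the scattering term and sweeps all $N$ directions. For this
method and several preconditioned variants, convergence with anisotropic
scattering is proved in \cite{DPS,HHR}. The guaranteed contraction factors tend to
one with the scattering ratio, and hence in the forward-peaked limit. If the total
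cross section is shifted optimally, the bound on the number of iterations is
proportional to the condition number of the collision matrix. This is of order $N$
for Fokker--Planck scattering, and $N^{1/2}$ for strongly peaked
Henyey--Greenstein scattering. Peaceman--Rachford splitting \cite{LM} between
streaming and collisions replaces these quantities by their square roots. It gives
$O(N^{3/2})$ and $O(N^{5/4})$ sweeps per digit, respectively, which are the best
rigorous bounds known to us on general domains and meshes.

A second approach adds a correction from a cheaper model. Diffusion synthetic
acceleration has been analysed rigorously for isotropic scattering and in slab
geometry; see \cite{HSMT} and the recent works \cite{CEMP,Sch}. It corrects only
the lowest angular moments, whereas a forward-peaked kernel makes many moments
slow. Fokker--Planck acceleration \cite{PWP} treats these too, but requires a
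solver for the Fokker--Planck problem itself.

A third approach is angular multigrid, which is very effective in slabs \cite{MM}.
Its direct extension to higher dimensions amplifies spatially oscillatory errors
\cite{PMA}. Variants which perform well in computations are developed in
\cite{BM,LP,TRM}. We know of no convergence theorem for them, uniform in the kernel
and the angular resolution, on bounded heterogeneous domains.

In this article we give an iteration which needs $O(N\log N)$ sweeps per digit for
every rotationally invariant scattering law. For Henyey--Greenstein scattering it
needs $O(N)$, which is the cost of a bounded number of source iterations. The data
enter these bounds only through the ratio of the transport and absorption cross
sections, which stays fixed in the forward-peaked limit. No regularity of the
solution or of the spatial mesh is required. In the absence of absorption we
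obtain nearly the same bounds, with constants which depend on the domain, the mesh
regularity and the range of the transport cross section.

Our starting point is the idea of Houston, Hubbard, Radley, Sutton and Widdowson
\cite{HHRSW}. They equip a high-order finite element space on the cubed sphere with
a basis which is Lagrangian at quadrature nodes. The angular discretisation then
remains variational, while the streaming operator splits into independent spatial
problems. They use this to implement a high-order scheme; we use it to design a
solver. We test the equation with one Lagrange function, and seek a correction
proportional to the corresponding Green's function of the collision operator.
Because of the nodal structure, this correction costs a single sweep. Because of
the variational structure, the rate of convergence reduces to a discrete Sobolev
inequality on the sphere.

The direction is drawn at random in each step. This device comes from randomised
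coordinate descent \cite{LL}, and particularly from stochastic dual coordinate
ascent \cite{SZ}. Our error norm is modelled on the potential used in \cite{LX}.
Those works concern minimisation problems; the argument given here needs only that
streaming is accretive. Our multilevel estimates adapt techniques from
\cite{BPV,BPX}. Random directions have also been used for a different purpose, the
mitigation of ray effects \cite{LTY}.

Section~\ref{sec:model} states the transport problem, and
Section~\ref{sec:scheme} defines the discretisation and the iteration.
Section~\ref{sec:approx} collects estimates for the collision operator. These lead
to the main convergence result, Theorem~\ref{thm:main}, in
Section~\ref{sec:conv}. Section~\ref{sec:impl} develops the multilevel
implementation and treats non-absorbing media. Section~\ref{sec:concl} discusses
the scope of the results.

\subsection{Notation}
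We write $\Sp$ for the unit sphere in $\R^3$, and $\nabla_\Sp$ and $\Delta_\Sp$ for
its gradient and Laplace--Beltrami operator. The norm of $L_2(\Sp)$ is
$\|\cdot\|$, and $\bar v$ is the mean of $v$ over $\Sp$. The Legendre polynomial of
degree $\ell$ is $P_\ell$, and $Y_\ell$ is the orthogonal projection onto spherical
harmonics of degree $\ell$. The inner product of $L_2(\Omega)$, or of
$L_2(\Omega)^N$, is $(\cdot,\cdot)$, and $\|v\|_M^2=(Mv,v)$ for a symmetric positive
semidefinite operator $M$. The symbols $\lesssim$ and $\simeq$ hide constants which
depend only on the angular polynomial degree $q$.

\section{Model problem}\label{sec:model}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polytope with outward
normal $n$. For $d=2$ we identify $\R^2$ with $\R^2\times\{0\}$. We seek
$u:\Omega\times\Sp\to\R$ such that
\begin{equation}\label{eq:pde}
\mu\cdot\nabla_xu+\alpha u+\mathcal Cu=f\quad\text{in }\Omega\times\Sp,
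\end{equation}
with $u$ prescribed where $x\in\partial\Omega$ and $\mu\cdot n<0$. The scattering
operator is
\[
\mathcal Cv(\mu)=-\nu\Delta_\Sp v(\mu)
+\int_\Sp\theta(\mu\cdot\mu')\big(v(\mu)-v(\mu')\big)\dd\mu'.
\]
The data $\alpha\ge0$, $\nu\ge0$ and $\theta\ge0$ are piecewise constant in $x$. Of
the kernel we require only that $\int_{-1}^1(1-t)\theta(t)\dd t<\infty$, so the
total cross section may be infinite. Accordingly, $\mathcal C$ is understood
through the form
\[
c(v,z)=\nu\int_\Sp\nabla_\Sp v\cdot\nabla_\Sp z\dd\mu
+\frac12\int_\Sp\int_\Sp\theta(\mu\cdot\mu')
\big(v(\mu)-v(\mu')\big)\big(z(\mu)-z(\mu')\big)\dd\mu'\dd\mu.
\]
By the Funk--Hecke formula, $c(v,v)=\sum_\ell\lambda_\ell\|Y_\ell v\|^2$, where
\[
\lambda_\ell=\nu\ell(\ell+1)+2\pi\int_{-1}^1\big(1-P_\ell(t)\big)\theta(t)\dd t.
\]
The \emph{transport cross section} is $\sigma=\lambda_1$. Since
$|P_\ell'|\le\ell(\ell+1)/2$ on $[-1,1]$, we have
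\begin{equation}\label{eq:H1}
c(v,v)\le\tfrac12\sigma\|\nabla_\Sp v\|^2.
\end{equation}
Until Section~\ref{sec:impl} we suppose that $\alpha>0$, and we set
\[
\chi=\max_{\Omega}\,(1+\sigma/\alpha).
\]

\begin{remark}
The choice $\theta=0$ gives the Fokker--Planck equation. Henyey--Greenstein
scattering corresponds to $\nu=0$ and
\begin{equation}\label{eq:HG}
\theta(t)=\frac{\beta}{4\pi}\,\frac{1-g^2}{(1+g^2-2gt)^{3/2}},\qquad 0\le g<1,
\end{equation}
for which $\sigma=\beta(1-g)$. In the forward-peaked limit, $g\to1$ with $\sigma$
and $\alpha$ fixed. The scattering ratio $\beta/(\alpha+\beta)$ then tends to one,
while $\chi$ does not change. Problem \eqref{eq:pde} also arises in each implicit
time step, and in each group of a multigroup calculation without upscattering. In
those cases $\alpha$ includes the reciprocal time step or the rate of removal from
the group.
\end{remark}

\section{Discrete scheme}\label{sec:scheme}

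\subsection{Spatial discretisation}
Let $\mathcal T$ be any partition of $\Omega$ into polytopes $\kappa$, on each of
which $\alpha$, $\nu$ and $\theta$ are independent of $x$. Let $V$ consist of the
functions which are polynomials of degree at most $p_\kappa\ge0$ on each $\kappa$,
and put $N_\Omega=\dim V$. The upwind discontinuous Galerkin form is
\[
t_\mu(y,z)=\sum_{\kappa\in\mathcal T}\Big(\int_\kappa(\mu\cdot\nabla_xy)z\dd x
+\int_{\partial_-\kappa}|\mu\cdot n_\kappa|\,(y^+-y^-)z^+\dd s\Big).
\]
Here $\partial_-\kappa$ is the part of $\partial\kappa$ where
$\mu\cdot n_\kappa<0$. The superscripts $+$ and $-$ denote interior and exterior
traces, with $y^-=0$ on $\partial\Omega$. Integration by parts gives
\begin{equation}\label{eq:accretive}
t_\mu(y,y)=\frac12\sum_F\int_F|\mu\cdot n_F|\,(y^+-y^-)^2\dd s\ge0,
\end{equation}
where the sum is over all interior and boundary faces.

\subsection{Angular discretisation}
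Fix $q\ge1$. For $j\ge0$, divide each face of the cube $[-1,1]^3$ into $4^j$ equal
squares, and project these radially onto $\Sp$. Let $W_j$ be the space of
continuous functions on $\Sp$ whose pull-back to each square has degree at most $q$
in each variable. These spaces are nested and contain the constants. We denote by
$\{\varphi_{jk}\}_k$ the Lagrange basis of $W_j$ at the mapped tensor-product
Gauss--Lobatto nodes.

We discretise on a level $J\ge1$, whose nodes $\mu_1,\dots,\mu_N$ are the
ordinates. Thus $N=6q^24^J+2$. The mapped composite Gauss--Lobatto rule assigns to
$\mu_i$ a weight $w_i\simeq4^{-J}$. This is the construction of \cite{HHRSW} with
Lobatto nodes in place of Legendre nodes. The change allows
$W_J\subset H^1(\Sp)$, so that \eqref{eq:H1} applies however peaked the kernel is.

\subsection{Discrete ordinates system}
We identify $v\in W_J$ with its vector of nodal values $v_i=v(\mu_i)$, and likewise
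$V\otimes W_J$ with $V^N$. We use the nodal quadrature for the streaming and
absorption terms, and integrate the scattering term exactly. The discrete solution
$u_h\in V^N$ then satisfies
\begin{equation}\label{eq:system}
(T+A)u_h=F,
\end{equation}
where $F\in V^N$ represents the source and the inflow data. By the Lagrangian
property, $T$ is block diagonal:
\[
(Tv)_i=T_iv_i,\qquad (T_iy,z)=w_i\,t_{\mu_i}(y,z)\quad\text{for }y,z\in V.
\]
On each spatial element, $A$ acts as the symmetric positive definite $N\times N$
matrix defined by
\[
z^\top Av=\alpha\sum_{i=1}^Nw_iv_iz_i+c(v,z),\qquad v,z\in W_J.
\]

\subsection{Randomised iteration}
Let $\mathbf 1_i$ be the $i$th coordinate vector of $\R^N$. On each spatial element
we define
\[
s_i=\frac1{(A^{-1})_{ii}},\qquad \psi_i=s_iA^{-1}\mathbf 1_i.
\]
Thus $\psi_i$ is the discrete Green's function with pole $\mu_i$, normalised so
that
\begin{equation}\label{eq:green}
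(\psi_i)_i=1,\qquad A\psi_i=s_i\mathbf 1_i.
\end{equation}
Given $u^k\in V^N$, we draw $i$ uniformly from $\{1,\dots,N\}$, independently of
earlier draws. We then compute $\zeta\in V$ and $u^{k+1}$ from
\begin{equation}\label{eq:iter}
(T_i+s_i)\zeta=(F-Tu^k-Au^k)_i,\qquad u^{k+1}=u^k+\psi_i\zeta.
\end{equation}
The first equation is one sweep in the direction $\mu_i$, with total cross section
$s_i/w_i$. Since $\psi_i$ is constant on each spatial element, $u^{k+1}$ belongs to
$V^N$.

\section{Inverse inequalities and approximation theory on the sphere}
\label{sec:approx}

Throughout this section we work on one spatial element. The first step is to
compare the eigenvalues of $\mathcal C$ with
\[
\Lambda(r)=\nu r^2+2\pi\int_0^1\min\{1,r^2(1-t)\}\,\theta(t)\dd t,\qquad r\ge1.
\]
Whatever the scattering law, this function satisfies
\begin{equation}\label{eq:growth}
\Lambda(1)\le\sigma,\qquad
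\Lambda(r)\le\Lambda(Kr)\le K^2\Lambda(r)\quad\text{for }K\ge1.
\end{equation}

\begin{lemma}\label{lem:symbol}
For $\ell\ge1$, we have
$\frac14\Lambda(\ell)\le\lambda_\ell\le2\Lambda(\ell)+2\sigma$.
\end{lemma}

\begin{proof}
Put $m=\ell(\ell+1)$, so that $\ell^2\le m\le2\ell^2$. For $t\le0$ we have
$0\le1-P_\ell(t)\le2(1-t)$. This range therefore contributes between $0$ and
$2\sigma$ to $\lambda_\ell$. It remains to show that
\[
\tfrac14\min\{1,\ell^2(1-t)\}\le1-P_\ell(t)\le2\min\{1,\ell^2(1-t)\},
\qquad 0\le t\le1.
\]
The upper bound follows from $|P_\ell|\le1$ and $|P_\ell'|\le m/2$. If
$m(1-t)\le4$, then Taylor's formula, with $P_\ell'(1)=m/2$ and
$|P_\ell''|\le m^2/8$, gives $1-P_\ell(t)\ge m(1-t)/4$. Otherwise
$\ell^2(1-t^2)>2$, and Bernstein's inequality \cite[Theorem~7.3.3]{Sz} yields
\[
|P_\ell(t)|\le(2/\pi)^{1/2}\big(\ell^2(1-t^2)\big)^{-1/4}<3/4.\qedhere
\]
\end{proof}

Radial projection is a smooth diffeomorphism on each face of the cube, so the usual
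scaling arguments apply to $W_j$. For $z=\sum_kz_k\varphi_{jk}\in W_j$ they give
\begin{gather}
\|z\|^2\simeq4^{-j}\sum_kz_k^2,\qquad
\|z\|_{L_\infty(\Sp)}\lesssim2^j\|z\|,\label{eq:inv1}\\
\sum_\omega\|\Delta_\Sp z\|_{L_2(\omega)}^2\lesssim2^{4j}\|z\|^2,\qquad
\sum_\omega\|\nabla_\Sp z\|_{L_2(\partial\omega)}^2\lesssim2^{3j}\|z\|^2,
\label{eq:inv2}
\end{gather}
where $\omega$ ranges over the angular elements of level $j$. Let $Q_j$ be the
$L_2(\Sp)$-orthogonal projection onto $W_j$. We also have the trace and
approximation estimates
\begin{equation}\label{eq:jackson}
\sum_\omega\|y\|_{L_2(\partial\omega)}^2\lesssim2^j\|y\|^2+\|y\|\|\nabla_\Sp y\|,
\qquad \|y-Q_jy\|\lesssim4^{-j}\|\Delta_\Sp y\|,
\end{equation}
for $y\in H^1(\Sp)$ and $y\in H^2(\Sp)$, respectively.

For $v\in W_J$ we set $Q_{-1}v=\bar v$ and
\[
v^{(j)}=(Q_j-Q_{j-1})v,\qquad
|v|_\Lambda^2=\sum_{j=0}^J\Lambda(2^j)\|v^{(j)}\|^2.
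\]
The decomposition $v=\bar v+\sum_jv^{(j)}$ is orthogonal. The next result is a
multilevel norm equivalence whose constants do not depend on the scattering law.

\begin{lemma}\label{lem:equiv}
For every $\alpha\ge0$ and $v\in W_J$,
\[
\alpha\|v\|^2+|v|_\Lambda^2\lesssim v^\top Av
\lesssim(\alpha+\sigma)\|v\|^2+|v|_\Lambda^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv1} and Lemma~\ref{lem:symbol}, it suffices to prove that
$|v|_\Lambda^2\simeq X:=\sum_{\ell\ge1}\Lambda(\ell)\|Y_\ell v\|^2$. For $m\ge0$,
put
\[
\delta_m=\Lambda(2^{m+1})-\Lambda(2^m)\ge0,\qquad Z_m=\sum_{\ell>2^m}Y_\ell.
\]
Summation by parts gives
\begin{align}
|v|_\Lambda^2&=\Lambda(1)\|v-\bar v\|^2+\sum_{m\ge0}\delta_m\|v-Q_mv\|^2,
\label{eq:abel1}\\
X&\le\Lambda(1)\|v-\bar v\|^2+\sum_{m\ge0}\delta_m\|Z_mv\|^2.\label{eq:abel2}
\end{align}
The term $\Lambda(1)\|v-\bar v\|^2$ is bounded by both $X$ and $|v|_\Lambda^2$.
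Moreover, \eqref{eq:growth} implies that, for $r\ge1$,
\begin{equation}\label{eq:sum}
\sum_{m\ge0}\delta_m\min\{1,(r2^{-m})^{5/2}\}
\le\Lambda(2r)+4\Lambda(r)\sum_{2^m>r}(r2^{-m})^{1/2}\lesssim\Lambda(r).
\end{equation}

Write $v=Z_mv+(v-Z_mv)$ and apply \eqref{eq:jackson} to the second part. This
gives
\[
\|v-Q_mv\|^2\lesssim\sum_{\ell\ge1}\min\{1,(\ell2^{-m})^4\}\|Y_\ell v\|^2.
\]
Together with \eqref{eq:abel1} and \eqref{eq:sum}, it follows that
$|v|_\Lambda^2\lesssim X$.

For the converse, let $z\in W_j$, $m\ge j$ and $y=Z_mz$. Then
$\|y\|\le2^{-m}\|\nabla_\Sp y\|$. Integrating by parts on each angular element, and
using \eqref{eq:inv2} and \eqref{eq:jackson}, we obtain
\begin{align*}
\|\nabla_\Sp y\|^2=\int_\Sp\nabla_\Sp z\cdot\nabla_\Sp y\dd\mu
&\lesssim\|z\|\Big(4^j\|y\|
+2^{3j/2}\big(2^j\|y\|^2+\|y\|\|\nabla_\Sp y\|\big)^{1/2}\Big)\\
&\lesssim2^{(3j-m)/2}\|z\|\|\nabla_\Sp y\|.
\end{align*}
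Hence $\|Z_mz\|\lesssim2^{3(j-m)/2}\|z\|$. We apply this to $z=v^{(j)}$ for
$j\le m$, and use the Cauchy--Schwarz inequality to find
\[
\|Z_mv\|^2\lesssim\|v-Q_mv\|^2+\Big(\sum_{j\le m}2^{3(j-m)/2}\|v^{(j)}\|\Big)^2
\lesssim\sum_{j=0}^J\min\{1,2^{5(j-m)/2}\}\|v^{(j)}\|^2.
\]
Now \eqref{eq:abel2} and \eqref{eq:sum}, with $r=2^j$, give
$X\lesssim|v|_\Lambda^2$.
\end{proof}

The shape of the kernel will enter our bounds only through
\[
\Gamma=\max_{\kappa\in\mathcal T}\sum_{j=0}^J4^{j-J}
\frac{\Lambda(2^J)}{\Lambda(2^j)},
\]
where the quotient is taken to be one if $\Lambda\equiv0$.

\begin{lemma}\label{lem:Gamma}
We always have $1\le\Gamma\le J+1\lesssim\log N$. If on each element $\nu=0$ and
$\theta$ is of the form \eqref{eq:HG}, then $\Gamma\le10$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:growth}. For the second, put
$\vartheta(y)=2\pi\theta(1-y)$, which is a multiple of $((1-g)^2+2gy)^{-3/2}$. Then
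$\vartheta$ is nonincreasing and $y^{3/2}\vartheta(y)$ is nondecreasing. For
$K,r\ge1$, we split the integral at $y=K^{-2}$ to obtain
\[
\Lambda(Kr)\le K^{-2}\int_0^1\min\{1,r^2y\}\,\vartheta(K^{-2}y)\dd y
+\vartheta(1)\int_{K^{-2}}^1y^{-3/2}\dd y\le K\Lambda(r)+2K\vartheta(1).
\]
Since $\vartheta(1)\le2\Lambda(1)$, we have $\Lambda(Kr)\le5K\Lambda(r)$. Therefore
$\Gamma\le5\sum_{j\le J}2^{j-J}\le10$.
\end{proof}

\section{Stability and convergence of the iteration}\label{sec:conv}

Let $D$ be the diagonal part of $A^{-1}$, so that $D_{ii}=1/s_i$. We introduce
\[
\tn{v}^2=(Av,v)+(DAv,Av),\qquad
\Theta(A)=\max_{\kappa\in\mathcal T}\lambda_{\max}\big(D^{1/2}AD^{1/2}\big).
\]
The matrices $D^{1/2}AD^{1/2}$ and $A^{1/2}DA^{1/2}$ have the same eigenvalues.
Hence
\begin{equation}\label{eq:norms}
\|v\|_A^2\le\tn{v}^2\le(1+\Theta(A))\|v\|_A^2.
\end{equation}
Our first result uses only the algebraic structure of \eqref{eq:system}.

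\begin{theorem}[Mean-square contraction]\label{thm:contraction}
Let $T$ be block diagonal, with $(T_iy,y)\ge0$ for all $y\in V$. Let $A$ act on each
spatial element as a symmetric positive definite matrix. Then the iterates
\eqref{eq:iter} satisfy
\[
\Ex\tn{u^k-u_h}^2\le\exp\Big(-\frac{2k}{N(1+\Theta(A))}\Big)\tn{u^0-u_h}^2.
\]
\end{theorem}

\begin{proof}
Write $e=u^k-u_h$, $e'=u^{k+1}-u_h$ and $a=Ae$, and suppose that the index $i$ is
drawn. By \eqref{eq:green} and \eqref{eq:iter},
\begin{equation}\label{eq:step}
e_i'=e_i+\zeta,\qquad Ae'=a+s_i\zeta\mathbf 1_i,\qquad
T_ie_i'+a_i+s_i\zeta=0.
\end{equation}
Using the symmetry of $A$, the two parts of the norm change by
\begin{align*}
(Ae',e')-(Ae,e)&=2(s_i\zeta,e_i)+(s_i\zeta,\zeta),\\
(DAe',Ae')-(DAe,Ae)&=2(a_i,\zeta)+(s_i\zeta,\zeta).
\end{align*}
The right-hand sides add up to $2(a_i+s_i\zeta,e_i+\zeta)-2(a_i,e_i)$. By
\eqref{eq:step}, it follows that
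\[
\tn{e'}^2=\tn{e}^2-2(T_ie_i',e_i')-2(a_i,e_i)\le\tn{e}^2-2(a_i,e_i).
\]
An individual term $(a_i,e_i)$ may have either sign, but the sum over $i$ equals
$\|e\|_A^2$. Averaging over $i$ and using \eqref{eq:norms}, we obtain
\[
\Ex\big[\tn{e'}^2\mid e\big]\le\tn{e}^2-\frac2N\|e\|_A^2
\le\Big(1-\frac2{N(1+\Theta(A))}\Big)\tn{e}^2.
\]
The claim follows by induction on $k$.
\end{proof}

This rate involves neither $T$ nor any comparison between different spatial
elements. We are left with an estimate on the sphere, which gives our main result.

\begin{theorem}[Convergence for arbitrary scattering laws]\label{thm:main}
For the scheme of Section~\ref{sec:scheme}, there is a constant $C$, depending only
on $q$, such that $1+\Theta(A)\le C(\chi+\Gamma)$. Consequently, for
$0<\varepsilon<1$,
\[
\Ex\tn{u^k-u_h}^2\le\varepsilon^2\tn{u^0-u_h}^2
\qquad\text{whenever}\qquad k\ge CN(\chi+\Gamma)\log(1/\varepsilon).
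\]
Here $\Gamma\lesssim\log N$ for every scattering law, and $\Gamma\le10$ for
Henyey--Greenstein scattering.
\end{theorem}

\begin{proof}
Fix a spatial element. For $v\in W_J$, \eqref{eq:inv1} gives
$|v_i|\lesssim\|\bar v\|+\sum_j2^j\|v^{(j)}\|$. By the Cauchy--Schwarz inequality
and the lower bound in Lemma~\ref{lem:equiv},
\[
D_{ii}=\sup_{v\ne0}\frac{v_i^2}{v^\top Av}
\lesssim\frac1\alpha+\sum_{j=0}^J\frac{4^j}{\alpha+\Lambda(2^j)}.
\]
The upper bound in that lemma, together with \eqref{eq:inv1}, gives
\[
\lambda_{\max}(A)\lesssim4^{-J}(\alpha+\sigma)+4^{-J}\Lambda(2^J).
\]
We multiply these two estimates. Since $D_{ii}\lesssim4^J/\alpha$, we have
$4^{-J}(\alpha+\sigma)D_{ii}\lesssim\chi$. By \eqref{eq:growth},
$4^{-J}\Lambda(2^J)\le\sigma$, and so
$4^{-J}\Lambda(2^J)D_{ii}\lesssim\chi+\Gamma$. Thus
\[
\lambda_{\max}(D^{1/2}AD^{1/2})\le\lambda_{\max}(A)\max_iD_{ii}
\lesssim\chi+\Gamma.
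\]
Theorem~\ref{thm:contraction} and Lemma~\ref{lem:Gamma} complete the proof.
\end{proof}

At the price of a further logarithm, the directions may be drawn once and for all.

\begin{corollary}[A fixed ordering]\label{cor:fixed}
Let $0<\delta<1$, and draw a sequence of
$k\ge\frac12N(1+\Theta(A))\log(4NN_\Omega/\delta)$ indices. With probability at
least $1-\delta$, one pass of \eqref{eq:iter} through this sequence at least halves
the error in $\tn{\cdot}$, for all right-hand sides and all initial guesses
simultaneously.
\end{corollary}

\begin{proof}
The error propagation operator is linear and does not depend on $F$. Apply
Theorem~\ref{thm:contraction} to each vector of a $\tn{\cdot}$-orthonormal basis of
$V^N$. The expected square of the Hilbert--Schmidt norm is then at most $\delta/4$,
and Markov's inequality gives the result.
\end{proof}

Many existing codes represent scattering by a truncated Legendre expansion, and the
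iteration applies to them as well. For the next statement only, let
$(\mu_i,w_i)_{i=1}^N$ be any quadrature on $\Sp$ with positive weights which is
exact to degree $2L$, where $L\ge1$. Put $M=\operatorname{diag}(w_i)$, and define
\[
(\mathsf Y_\ell)_{ik}=\frac{2\ell+1}{4\pi}P_\ell(\mu_i\cdot\mu_k)w_k
\quad(0\le\ell\le L),\qquad
\mathsf Y_{L+1}=I-\sum_{\ell=0}^L\mathsf Y_\ell.
\]
With the usual extended transport correction, the collision matrix is
\begin{equation}\label{eq:PL}
A=M\sum_{\ell=0}^{L+1}(\alpha+\lambda_\ell)\mathsf Y_\ell.
\end{equation}

\begin{theorem}[Legendre expansions]\label{thm:PL}
For the matrix \eqref{eq:PL} and every scattering law,
Theorem~\ref{thm:contraction} applies with $\Theta(A)\le6\chi+16\log L+38$.
\end{theorem}

\begin{proof}
By exactness of the quadrature, the $\mathsf Y_\ell$ are mutually orthogonal
projections in the inner product defined by $M$. Hence $A$ is symmetric positive
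definite, and $A^{-1}M=\sum_\ell(\alpha+\lambda_\ell)^{-1}\mathsf Y_\ell$. The
diagonal entries $1-w_i(L+1)^2/(4\pi)$ of $\mathsf Y_{L+1}$ lie in $[0,1]$.
Therefore
\[
w_iD_{ii}\le\frac1{\alpha+\lambda_{L+1}}
+\sum_{\ell=0}^L\frac{2\ell+1}{(L+1)^2(\alpha+\lambda_\ell)}.
\]
Lemma~\ref{lem:symbol} gives $A\le\tau M$, where
$\tau=\alpha+2\sigma+2\Lambda(L+1)$. Together with \eqref{eq:growth}, it also gives
\[
\frac\tau\alpha\le2\chi+2\chi(L+1)^2,\qquad
\frac\tau{\alpha+\lambda_\ell}\le2\chi+\frac{8(L+1)^2}{\ell^2}
\quad(1\le\ell\le L+1).
\]
It follows that
\[
\lambda_{\max}(D^{1/2}AD^{1/2})\le\tau\max_iw_iD_{ii}
\le6\chi+8+8\sum_{\ell=1}^L\frac{2\ell+1}{\ell^2}
\le6\chi+16\log L+38.\qedhere
\]
\end{proof}

\begin{remark}
For \eqref{eq:PL} it suffices to store $Au^k$ and its $(L+1)^2$ spherical harmonic
moments. Each step changes one component of $Au^k$, and so needs $O(L^2N_\Omega)$
operations besides the sweep. This is the same order of work per direction as in
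source iteration.
\end{remark}

\section{Efficient implementation as a multilevel scheme}\label{sec:impl}

We return to the scheme of Section~\ref{sec:scheme}. The vectors $\psi_i$ are
dense, so the update in \eqref{eq:iter} costs $O(NN_\Omega)$ operations. We now
reduce this to $O(N_\Omega\log N)$ and avoid inverting $A$. In this section we
allow $\alpha=0$, provided that $\alpha+\sigma>0$.

\subsection{A multilevel Green's function}
On each spatial element, set $\gamma_j=\alpha+\sigma+\Lambda(2^j)$ and
\[
b_j=\gamma_j^{-1}-\gamma_{j+1}^{-1}\ge0\quad(0\le j<J),\qquad b_J=\gamma_J^{-1}.
\]
Regarding each $\varphi_{jk}\in W_J$ as a vector in $\R^N$, we define
\[
H=\sum_{j=0}^J4^jb_j\sum_k\varphi_{jk}\varphi_{jk}^\top.
\]

\begin{lemma}\label{lem:B}
There is a constant $C_0$, depending only on $q$, such that $B=C_0H^{-1}$ satisfies
$\Theta(B)\lesssim\Gamma$ and
\begin{equation}\label{eq:AB}
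2v^\top Av\le v^\top Bv\lesssim v^\top Av+\sigma\|v\|^2
\qquad\text{for all }v\in W_J.
\end{equation}
\end{lemma}

\begin{proof}
Given $y\in\R^N$, let $z\in W_J$ satisfy $\int_\Sp zv\dd\mu=y^\top v$ for all
$v\in W_J$. By \eqref{eq:inv1},
$4^j\sum_k(y^\top\varphi_{jk})^2\simeq\|Q_jz\|^2$. Hence
\[
y^\top Hy\simeq\sum_{j=0}^Jb_j\|Q_jz\|^2
=\gamma_0^{-1}\|Q_0z\|^2+\sum_{j=1}^J\gamma_j^{-1}\|z^{(j)}\|^2.
\]
Passing to dual norms and using $\Lambda(1)\le\sigma$, we find
\[
v^\top H^{-1}v\simeq\gamma_0\|Q_0v\|^2+\sum_{j=1}^J\gamma_j\|v^{(j)}\|^2
\simeq(\alpha+\sigma)\|v\|^2+|v|_\Lambda^2.
\]
Now \eqref{eq:AB} follows from Lemma~\ref{lem:equiv}. We also obtain
$\lambda_{\max}(H^{-1})\lesssim4^{-J}\gamma_J$.

The basis functions are uniformly bounded, and at most $(q+1)^2$ of them on each
level are nonzero at $\mu_i$. Thus $H_{ii}\lesssim\sum_j4^j/\gamma_j$. Since
$\gamma_J/\gamma_j\le\Lambda(2^J)/\Lambda(2^j)$, the product
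$\lambda_{\max}(H^{-1})\max_iH_{ii}$ is $\lesssim\Gamma$. This bounds $\Theta(B)$.
\end{proof}

\subsection{Non-absorbing media}
When $\alpha$ vanishes, $A$ no longer controls the angular mean. This control must
then come from leakage through the boundary. Let $\Pi$ be the
$L_2(\Omega)$-orthogonal projection onto $V$.

\begin{assumption}\label{ass:leak}
There are positive constants $\sigma_-$, $\sigma_+$ and $C_\Pi$ such that
$\alpha+\Lambda(1)\ge\sigma_-$ and $\alpha+\sigma\le\sigma_+$ in $\Omega$, and
\[
\sum_{\kappa\in\mathcal T}\|\xi-\Pi\xi\|_{L_2(\partial\kappa)}^2
\le C_\Pi\|\xi\|_{H^1(\Omega)}^2\qquad\text{for all }\xi\in H^1(\Omega).
\]
\end{assumption}

If $\theta$ is nondecreasing, then $\sigma\le4\Lambda(1)$. For such kernels the
conditions on the data say only that $\alpha+\sigma$ is bounded above and below, and
do not limit the peakedness. The condition on $\Pi$ is the standard trace
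approximation estimate. It holds uniformly in the meshsize, for instance, for
bounded degrees on polytopes made of a bounded number of shape-regular simplices of
comparable size.

\begin{lemma}\label{lem:poincare}
Under Assumption~\ref{ass:leak}, there is a constant $C$, depending only on $q$,
$\Omega$, $\sigma_\pm$ and $C_\Pi$, such that
\[
\|v\|_B^2\le C\big(\|v\|_A^2+(Tv,v)+\|Tv\|_{B^{-1}}^2\big)
\qquad\text{for all }v\in V^N.
\]
In particular, \eqref{eq:system} has a unique solution.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:equiv} gives $\|v-\bar v\|_{L_2(\Omega\times\Sp)}\le C\|v\|_A$. In
view of \eqref{eq:AB}, it remains to bound $\bar v\in V$. For this we use the usual
moment argument of kinetic theory.

Let $\mathbf b$ be the gradient of the Newtonian potential of $\bar v$, so that
$\nabla_x\cdot\mathbf b=\bar v$ and
$\|\mathbf b\|_{H^1(\Omega)}\le C\|\bar v\|_{L_2(\Omega)}$. Put
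$\xi_i=\mu_i\cdot\mathbf b$, and define $z\in V^N$ by $z_i=\Pi\xi_i$. The nodal
interpolants of the components of $\mu$ are uniformly bounded in $H^1(\Sp)$. Hence
\eqref{eq:H1} and \eqref{eq:AB} give $\|z\|_B\le C\|\bar v\|_{L_2(\Omega)}$.

For $y\in V$ and $\xi\in H^1(\Omega)$, integration by parts shows that
\[
t_\mu(y,\xi)=-(y,\mu\cdot\nabla_x\xi)
+\int_{\partial\Omega}\max\{\mu\cdot n,0\}\,y\xi\dd s.
\]
The volume terms in $t_\mu(y,\Pi\xi-\xi)$ vanish, because the elementwise derivative
$\mu\cdot\nabla_xy$ belongs to $V$. By \eqref{eq:accretive},
Assumption~\ref{ass:leak} and the trace inequality on $\Omega$,
\[
|t_\mu(y,\Pi\xi)+(y,\mu\cdot\nabla_x\xi)|
\le C\,t_\mu(y,y)^{1/2}\|\xi\|_{H^1(\Omega)}.
\]
We apply this with $\mu=\mu_i$, $y=v_i$ and $\xi=\xi_i$. The quadrature has the
symmetries of the cube, so $\sum_iw_i\mu_i\mu_i^\top=w_*I$, where
$w_*=\frac13\sum_iw_i\simeq1$. Consequently,
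\begin{align*}
w_*\|\bar v\|_{L_2(\Omega)}^2
&=\sum_iw_i(v_i,\mu_i\cdot\nabla_x\xi_i)
+\sum_iw_i(\bar v-v_i,\mu_i\cdot\nabla_x\xi_i)\\
&\le|(Tv,z)|+C\big((Tv,v)^{1/2}+\|v\|_A\big)\|\bar v\|_{L_2(\Omega)}.
\end{align*}
Since $|(Tv,z)|\le\|Tv\|_{B^{-1}}\|z\|_B$, the inequality follows.

Finally, if $(T+A)v=0$, then $(Tv,v)=\|v\|_A=0$. This gives $Av=0$, then $Tv=0$, and
so $v=0$.
\end{proof}

\subsection{Full algorithm}
Each outer iteration computes a residual $r$ and applies $m$ steps of
\eqref{eq:iter} to the system $(T+B)z=r$, starting from zero. In place of $z$ we
store $y=Bz$ and the moments $y_{jk}=\varphi_{jk}^\top y\in V$. With
$\tilde s_i=C_0/H_{ii}$, the passage from $u^n$ to $u^{n+1}$ is as follows.
\begin{enumerate}
\item Set $r=F-(T+A)u^n$, and set all $y_i$ and $y_{jk}$ to zero.
\item Repeat the following $m$ times.
\begin{enumerate}
\item Draw $i$ uniformly, and evaluate
$z_i=C_0^{-1}\sum_{j,k}4^jb_j\,\varphi_{jk}(\mu_i)\,y_{jk}$.
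\item Solve $(T_i+\tilde s_i)\zeta=r_i-T_iz_i-y_i$.
\item Add $\tilde s_i\zeta$ to $y_i$, and add
$\varphi_{jk}(\mu_i)\tilde s_i\zeta$ to each $y_{jk}$.
\end{enumerate}
\item Evaluate every $z_i$ as in (a), and set $u^{n+1}=u^n+z$.
\end{enumerate}
At most $(q+1)^2(J+1)$ moments are involved in (a) and (c). Each of these steps
therefore takes $O(N_\Omega\log N)$ operations.

\begin{theorem}[Convergence of the multilevel algorithm]\label{thm:ml}
Suppose that either \textup{(i)} $\alpha>0$, or \textup{(ii)}
Assumption~\ref{ass:leak} holds. There exist $\eta\in(0,1/4]$ and a constant $C$,
depending only on $q$, such that if $m\ge CN\Gamma\log(\Gamma/\eta)$, then
\[
\Ex\|u^n-u_h\|_B^2\le2(1-\eta)^{2n}\|u^0-u_h\|_B^2.
\]
In case \textup{(i)}, $\eta\simeq1/\chi$. In case \textup{(ii)}, $\eta$ depends only
on $q$, $\Omega$, $\sigma_\pm$ and $C_\Pi$.
\end{theorem}

\begin{proof}
Put $R=B-A$, so that $B/2\le R\le B$. Let $e=u_h-u^n$, let
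$z^*=(T+B)^{-1}(T+A)e$ be the exact inner solution, and let $e^*=e-z^*$. Then
$(T+A)e^*=Rz^*$. Testing with $e^*$ gives
\begin{equation}\label{eq:outer}
\|e\|_R^2-\|e^*\|_R^2=\|z^*\|_R^2+2\|e^*\|_A^2+2(Te^*,e^*).
\end{equation}

We claim that $\|e^*\|_R^2$ is at most a constant $K$ times the right-hand side. In
case (i), \eqref{eq:AB} and Lemma~\ref{lem:equiv} give $B\lesssim\chi A$, so we may
take $K\simeq\chi$. In case (ii), the claim follows from Lemma~\ref{lem:poincare}
and
\[
\|Te^*\|_{B^{-1}}=\|Rz^*-Ae^*\|_{B^{-1}}\le\|z^*\|_R+\|e^*\|_A.
\]
With $\eta=1/(4K+4)$, we conclude that
\[
\|e^*\|_R\le\Big(\frac K{K+1}\Big)^{1/2}\|e\|_R\le(1-2\eta)\|e\|_R.
\]

Identity \eqref{eq:outer} also gives $\|z^*\|_B^2\le2\|e\|_R^2$. We apply
Theorem~\ref{thm:contraction} and \eqref{eq:norms} with $B$ in place of $A$. The
computed correction $z$ then satisfies
\[
\Ex\big[\|z-z^*\|_R^2\mid e\big]
\le2(1+\Theta(B))\exp\Big(-\frac{2m}{N(1+\Theta(B))}\Big)\|e\|_R^2.
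\]
By Lemma~\ref{lem:B} and the choice of $m$, this is at most $\eta^2\|e\|_R^2$. The
new error is $e^*+z^*-z$, so Minkowski's inequality yields
\[
\Ex\big[\|u_h-u^{n+1}\|_R^2\mid e\big]\le(1-\eta)^2\|e\|_R^2.
\]
Iterating this bound and using $B/2\le R\le B$ proves the theorem.
\end{proof}

Suppose now that a sweep, and an application of $T_i$, each cost $O(N_\Omega)$
operations. This is so when the degrees and the numbers of faces per element are
bounded and the elements can be ordered along each direction, as on Cartesian and
Voronoi meshes. We regard the values $\Lambda(2^j)$ as given material data.

\begin{corollary}[Complexity]\label{cor:cost}
Fix $q$, and fix either $\chi$ or $\Omega$ and the constants in
Assumption~\ref{ass:leak}. To reduce the root mean square error in $\|\cdot\|_B$ by
a factor $\varepsilon\le1/2$, the algorithm needs $O(\log(1/\varepsilon))$
applications of $A$ and
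\[
O\big(N_\Omega N\,(\log N)\,\Gamma\log(2\Gamma)\,\log(1/\varepsilon)\big)
\]
further operations. For the Fokker--Planck equation, the total work is
\[
O\big(N_\Omega N\,(\log N)^2\log\log N\,\log(1/\varepsilon)\big).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ml}, $O(\log(1/\varepsilon))$ outer iterations suffice, each with
$m=O(N\Gamma\log(2\Gamma))$ inner steps. When $\theta=0$, the matrix $A$ has a
bounded number of nonzero entries per row.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that forward-peaked scattering costs at most a logarithmic factor in
the number of sweeps needed to solve the discrete transport problem. For absorbing
media this holds for every rotationally invariant scattering law, on arbitrary
polytopic meshes and with arbitrary material contrast. It applies both to high-order
nodal finite elements in angle and to conventional Legendre expansions.

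Three limitations remain. The bounds deteriorate in the diffusion limit, where the
domain is many transport mean free paths thick and absorption is weak. We do not know
whether another sweep-based method can remove the logarithm for Fokker--Planck
scattering. Finally, the directions are processed one after another, which gives up
the angular parallelism of source iteration. Our results are analytical, and the
practical size of the constants has yet to be assessed by computation.

\end{document}
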